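# The quantum Allan variance at long averaging times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Allan variance bounds the instability of an atomic clock with a given probe state and cycle time. We optimize it over both, allowing entanglement between cycles, and find its long-time behaviour exactly. Suppose that the local oscillator noise has a white frequency component of strength $\beta>0$ and that the atoms do not otherwise decohere. For $N\ge2$ atoms the optimum is asymptotic to $\pi^2/[2(N^2-1)\omega_0^2\tau^2]$, and no adaptive protocol with quantum memory does better. For one atom it is asymptotic to $\sqrt{2\beta}/(\omega_0^2\tau^{3/2})$. The usual $1/\tau$ law holds at every fixed cycle time $T$. In that case we give a closed-form bound for all $N$ and $\tau$, and the exact leading behaviour of the $1/\tau$ coefficient at small $T$.

## 1. Introduction

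Optical clocks with a few trapped ions now operate at the quantum projection noise limit [1]. The stability they reach depends on how long the atoms can be interrogated, and hence on the noise of the local oscillator (LO). To decide what better quantum control could achieve, one needs limits that account for this noise and hold for every protocol.

Chabuda, Leroux and Demkowicz-Dobrzański [2] derived such a limit, the quantum Allan variance (QAVAR). The cost of evaluating it grows exponentially with the number of interrogation cycles. They expected it to approach $c/(\omega_0^2\tau)$ at long averaging times $\tau$, and estimated $c$ for one and two atoms. For probes entangled between cycles, the case that gives the fundamental bound, they could not reach the asymptotic regime. Tensor networks later gave numerical access to long times for probes of bounded bond dimension, and again a $1/\tau$ law [3].

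The same law appears in the analysis of stationary clocks [4] and of optimized Ramsey interrogation [5,6]. Hierarchies of ensembles [7–9] and weak measurements [10] postpone its onset, and a recent time-crystal proposal removes it in the limit $N\to\infty$ [11]. General bounds on tracking a stochastic signal are available when the information grows linearly in time [12].

The closest analytic results concern error-corrected sensing. For white noise, the Gaussian identity of [13] relates the QAVAR to the quantum Fisher information of a dephasing channel, whose linear growth rate was determined by Zhou and Jiang [14,15]. Together these results express $c$ as a semidefinite program and imply that it vanishes under infinitely fast control. They do not say what replaces the $1/\tau$ law.

This paper answers that question. We give explicit protocols and matching lower bounds. The lower bounds also cover coherent feedback between cycles, which the formula of [2] does not describe.

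## 2. Formulation of the problem

We measure the free-running LO frequency from the atomic resonance $\omega_0$ and write
$$\omega_{\rm LO}(t)=\omega_{\rm W}(t)+\xi(t),\qquad \langle\omega_{\rm W}(t)\,\omega_{\rm W}(t')\rangle=\beta\,\delta(t-t'),\qquad \beta>0 .$$
The two terms are independent centred Gaussian processes. We assume that the variance of $\xi(t)$ is bounded on bounded time intervals. This covers the Ornstein–Uhlenbeck noise of [2], random-walk noise, and flicker noise with cutoffs.

The averaging time is $\tau=kT$, where $T$ is the cycle time. Throughout,
$$M=2k,\qquad u=\beta T,\qquad v=Mu=2\beta\tau .$$
In cycle $j=1,\dots,M$ the atoms undergo $e^{-i\varphi_jH}$. Here $\varphi_j$ is the integral of $\omega_{\rm LO}$ over the cycle, and $H=\sum_{n=0}^Nn\Pi_n$ counts the excitations of the $N$ atoms. Feedback on the LO adds a known rotation, which we treat as part of the control.

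Put $\theta_j=-\varphi_j$ for $j\le k$ and $\theta_j=\varphi_j$ for $j>k$. Flipping all atoms before and after a cycle reverses the sign of its phase, so we may take cycle $j$ to apply $e^{-i\theta_jH}$. The Allan variance of the corrected clock is then
$$\sigma^2(\tau)=\frac{\mathcal E}{2\omega_0^2\tau^2},\qquad \mathcal E=\big\langle (X-\hat X)^2\big\rangle,\qquad X=\sum_{j=1}^M\theta_j, \tag{1}$$
where $\hat X$ is the same signed sum of the applied corrections. We consider two classes of protocols.

* $\mathcal E_Q(\tau,T)$ is the infimum of $\mathcal E$ when the probes of the first $M-1$ cycles are prepared in any joint state and measured collectively. The correction is applied in the last cycle. The formula of [2] is the Bayesian optimum [16] of this problem for a given state. Hence $\sigma_Q^2=\mathcal E_Q/(2\omega_0^2\tau^2)$ is the QAVAR minimized over probe states.
* $\mathcal E_A(\tau,T)$ is the infimum over all adaptive protocols. These may use an unlimited quantum memory, apply any channel between cycles, and choose $\hat X$ after all $M$ cycles.

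Clearly $\mathcal E_A\le\mathcal E_Q$. Omitting the argument $T$ denotes the infimum over $T=\tau/k$.

As in the example of [2], the atoms have no decoherence other than LO noise. Our lower bounds remain valid if the decoherence map $\Lambda_T$ of [2] is included, because it can be absorbed into the channels between cycles.

## 3. Main result

**Theorem 1 (optimal cycle time).**

(i) For each $N\ge2$ there is a constant $C_N$ such that, for all $v\ge2$,
$$\frac{\pi^2}{N^2-1}-C_N\sqrt{\frac{\ln v}{v}}\;\le\;\mathcal E_A(\tau)\;\le\;\mathcal E_Q(\tau)\;\le\;\frac{\pi^2}{N^2-1}. \tag{2}$$
The last inequality holds for every $\tau$.

(ii) For $N=1$ and $v\ge16$,
$$\big|\mathcal E_Q(\tau)-2\sqrt v\,\big|\le7,\qquad \mathcal E_A(\tau)\ge\frac{v}{9(\sqrt v+1)}. \tag{3}$$

Consequently, as $\tau\to\infty$,
$$\sigma_Q^2(\tau)\sim\frac{\pi^2}{2(N^2-1)\,\omega_0^2\tau^2}\quad(N\ge2),\qquad \sigma_Q^2(\tau)\sim\frac{\sqrt{2\beta}}{\omega_0^2\tau^{3/2}}\quad(N=1). \tag{4}$$

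The protocols are given in Appendix A and the lower bounds in Appendix B.

Without white noise the same protocol reaches $\mathcal E=\pi^2/N^2$, the familiar Heisenberg limit [17,18]. White noise of any strength thus changes $N^2$ to $N^2-1$ at long times, and the rest of the spectrum does not enter.

The origin of this change is as follows. Let a memory hold a superposition of values of a continuous variable $p$. In each cycle, prepare the atoms in a state with mean excitation number $p$ and variance $s(p)^2$. The memory accumulates the phase $e^{-ipX}$, which determines $X$ itself and not just $X$ modulo $2\pi$.

White noise also causes jumps, at the rate $\beta s(p)^2$. They are harmless if $s$ does not depend on $p$, which is a Knill–Laflamme condition [19]. However, a distribution on $\{0,\dots,N\}$ with mean $p$ obeys
$$\{p\}\big(1-\{p\}\big)\le s^2\le p(N-p), \tag{5}$$
where $\{p\}$ is the fractional part. To pass a half-integer one needs $s^2\ge1/4$, and this confines $p$ to an interval of length $\sqrt{N^2-1}$. An interval of length $\ell$ allows the error $\pi^2/\ell^2$. For one atom the interval shrinks to a point, and the exponent changes.

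At fixed $T$ the $1/\tau$ law does hold. Let $e_l(n)$ be the $l$th elementary symmetric polynomial in the $N$ numbers $1/(n-m)$, where $m\in\{0,\dots,N\}$ and $m\ne n$, with $e_0=1$.

**Theorem 2 (fixed cycle time).**

(i) For all $N$, $T$ and $\tau=kT$, every adaptive protocol obeys
$$\sigma^2(\tau)\ge\frac{\beta}{\omega_0^2\tau}\,\min_{0\le n\le N}\left[\sum_{l=0}^N\frac{(l+1)!\,e_l(n)^2}{(\beta T)^l}\right]^{-1}. \tag{6}$$

(ii) Let $\xi$ be stationary with integrable autocorrelation. For both classes of protocols, the lower and upper limits of the optimal $\omega_0^2\tau\sigma^2(\tau)$ as $\tau\to\infty$ have the form
$$c_N(T)=\frac{(N!)^3}{(2N)!}\,\beta\,(\beta T)^N\,\big[1+O(T)\big]\qquad(T\to0). \tag{7}$$

The proof is in Appendix C. Unlike the formula of [2], the bound (6) requires no diagonalization and no optimization over states.

## 4. Example

For two atoms, a code of constant variance is
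$$|\chi_p\rangle=\frac{x-\frac12}{\sqrt2}\,|0\rangle+\sqrt{\tfrac34-x^2}\;|1\rangle+\frac{x+\frac12}{\sqrt2}\,|2\rangle,\qquad x=p-1,\quad |x|<\frac{\sqrt3}2,$$
where $|n\rangle$ is the symmetric state with $n$ excitations. Its mean is $p$ and its variance is $1/4$, and it gives $\mathcal E\to\pi^2/3$ as $T\to0$.

Take the laser model of [2], with $\beta=0.4\ {\rm rad^2/s}$, and express $\tau$ in seconds. The table compares the values of $\omega_0^2\sigma_Q^2$ at long times.

| | no entanglement between cycles [2] | full optimum (4) |
|---|---|---|
| $N=1$ | $1.33/\tau$ | $0.89/\tau^{3/2}$ |
| $N=2$ | $0.73/\tau$ | $1.64/\tau^{2}$ |

Entangling the two atoms within a cycle gains less than ten per cent in this model [2]. Entanglement between cycles gains an unbounded factor, about 440 at $\tau=10^3$ s.

For one atom, (6) reads $\omega_0^2\tau\sigma^2\ge\beta u/(2+u)$. For pure white noise, the known Fisher information $1/(e^u-1)$ per use of a dephasing qubit [15] gives $c_1=\beta[1-u/(e^u-1)]$. Both expressions agree with (7) at small $u$. For two atoms (7) gives $c_2\simeq\beta^3T^2/3$, which is new.

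## 5. Resources needed by the method

The protocols use one set of $N$ atoms, reset after each cycle, and one ideal memory that does not couple to the LO. Only the memory is measured, once. As in [2], there is no dead time.

The main cost is speed. By (6), $\mathcal E_A(\tau,T)\ge{\rm const}\cdot v\,u^N$ for $u\le1$. Reaching the $1/\tau^2$ law therefore requires $\beta T=O\big((\beta\tau)^{-1/N}\big)$.

Like the QAVAR itself, Theorem 1 concerns one prescribed $\tau$ and one pair of adjacent intervals. For $N\ge2$ the protocol can also be run separately on each interval of length $\tau$, correcting the accumulated phase at its end. This gives a continuously running clock that reaches twice the value (4) on every pair of consecutive intervals (Appendix A). We make no claim about overlapping intervals, or about one protocol serving all $\tau$ at once.

## 6. Conclusions

We have determined the long-time asymptotics of the fully optimized QAVAR, including the constant, for every number of atoms. For $N\ge2$ the result is the limit for all adaptive protocols. LO noise alone therefore does not impose a $1/\tau$ law. A finite cycle time does, with the coefficient (7).

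For one atom, (3) fixes the exponent for adaptive protocols but leaves their optimal constant open. The combined effect of atomic decoherence and an imperfect memory also remains to be analysed.

## Appendix A. Derivation of the upper bounds in Theorem 1

**A family of protocols.** Prepare the memory in a real normalized wave function $\psi(p)$ of compact support. Let $\chi_p$ be a smooth family of real unit vectors in the symmetric subspace, and let $O_p$ be a smooth family of real orthogonal matrices.

In each of the first $M-1$ cycles, prepare $\chi_p$ conditionally on the memory, let it evolve, and apply $O_p$. The final state is
$$\Phi(p)=\psi(p)\,e^{-ipX'}\bigotimes_{j<M}\eta_p(\theta_j),\qquad \eta_p(\theta)=O_p\,e^{-i\theta(H-p)}\chi_p,$$
where $X'=X-\theta_M$. The estimate $\hat X$ is the result of measuring $i\partial_p$ on the memory.

This protocol belongs to the class defining $\mathcal E_Q$. All the $O_p$ can be postponed to the end. The joint input has the form $\sum_{\boldsymbol n}|\boldsymbol n\rangle|m_{\boldsymbol n}\rangle$, and it is obtained from the memory-free state $\sum_{\boldsymbol n}\|m_{\boldsymbol n}\|\,|\boldsymbol n\rangle$ by an isometry that commutes with the evolution. That isometry can be made part of the measurement.

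Define $\mu(\theta)=\langle\eta_p|\partial_p\eta_p\rangle$. It is imaginary because $\|\eta_p\|=1$. It is odd in $\theta$ because $\eta_p(-\theta)$ is the complex conjugate of $\eta_p(\theta)$. Expanding $\|(i\partial_p-X')\Phi\|^2$ and dropping the negative term $-\sum_j|\mu(\theta_j)|^2$ gives
$$\big\langle(X'-\hat X)^2\big\rangle\le\int dp\left\{\psi'^2+\psi^2\Big\langle\sum_{j<M}\|\partial_p\eta_p(\theta_j)\|^2+\Big|\sum_{j<M}\mu(\theta_j)\Big|^2\Big\rangle\right\}. \tag{A.1}$$
Replacing $X'$ by $X$ changes the root-mean-square error by at most $\langle\theta_M^2\rangle^{1/2}$.

**The limit $T\to0$.** Let $\chi_p$ have mean excitation number $p$ and variance $s(p)^2>0$. The vectors $\chi_p$ and $(H-p)\chi_p/s$ are orthonormal. Choose $O_p$ to map them to $|0\rangle$ and $|1\rangle$. Then
$$\eta_p=|0\rangle-i\theta s|1\rangle+O(\theta^2),\qquad \partial_p\eta_p=-i\theta s'|1\rangle+O(\theta^2).$$
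The linear term of $\mu$ vanishes and $\mu$ is odd, so
$$\|\partial_p\eta_p\|^2=\theta^2s'^2+O(|\theta|^3),\qquad \mu=O(|\theta|^3).$$
These estimates are uniform on the support of $\psi$. They hold for all real $\theta$, since $\|\partial_p\eta_p\|=O(|\theta|)$ for $|\theta|\ge1$.

At fixed $\tau$ we have $\langle\theta_j^2\rangle=\beta T+O(T^2)$. Hence $\sum_j\langle\theta_j^2\rangle\to v$. By Gaussianity and the triangle inequality, $\sum_j|\theta_j|^3\to0$ in mean square. Thus (A.1) yields
$$\mathcal E_Q(\tau)\le\int dp\,\big(\psi'^2+v\,s'^2\psi^2\big). \tag{A.2}$$

**Two or more atoms.** Consider the distributions $w_n\propto e^{an+bn^2}$ on $\{0,\dots,N\}$. The map from $(a,b)$ to the first two moments is a diffeomorphism onto the interior of the convex hull of the points $(n,n^2)$ [20]. This interior is the set on which both inequalities in (5) are strict.

Fix $s$ slightly above $1/2$. We obtain a smooth family $\chi_p=\sum_n\sqrt{w_n}\,|n\rangle$ with constant variance $s^2$ on the interval $p(N-p)>s^2$, whose length is $\sqrt{N^2-4s^2}$. The infimum of (A.2) over $\psi$ is the Dirichlet eigenvalue $\pi^2/(N^2-4s^2)$. Letting $s\downarrow1/2$ proves the upper bound in (2).

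If the protocol is run separately on consecutive intervals, the errors are independent given the noise. Their conditional means, $i\int dp\,\psi^2\sum_j\mu(\theta_j)$ up to the last cycle, vanish in mean square as $T\to0$. The two squared errors therefore add, as stated in Section 5.

**One atom.** Here $s^2=p(1-p)$. With $x=2p-1$ we have $s'^2=x^2/(1-x^2)$. Take $\psi\propto(1-x^2)^a$ with $a\ge1$, approximated by functions supported inside $(-1,1)$. The integral (A.2) equals
$$\frac v{4a}+4a+3+\frac3{2a-1}.$$
For $a=\sqrt v/4$ this is at most $2\sqrt v+6$.

## Appendix B. Derivation of the lower bounds in Theorem 1

### B.1. Purification of the noise

Revealing $\xi$ to the controller can only help, and makes it a known rotation. We may therefore take the $\theta_j$ to be independent Gaussians of variance $u$. Following the purification approach of [21,22], we represent each by an oscillator mode with states
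$$\alpha_p(\theta)=(2\pi u)^{-1/4}e^{-\theta^2/4u-ip\theta}.$$
These are coherent states: $b\,\alpha_p=\sqrt u\,p\,\alpha_p$, where $b=i\big(\theta/(2\sqrt u)+\sqrt u\,\partial_\theta\big)$.

Dilate all controls to isometries $V_j$. The joint state after cycle $j$ is
$$\Psi_j=V_j\sum_n\alpha_n\otimes\Pi_n\Psi_{j-1},$$
where $V_j$ does not act on the modes. From now on $\langle\cdot\rangle$ denotes expectation in $\Psi=\Psi_M$. The estimate is an observable $L$ of the controlled system, and $\mathcal E=\|(X-L)\Psi\|^2$.

We use two facts. First, let $A$ be a Hermitian operator on the modes. It commutes with $L$, so
$$\langle i[X,A]\rangle=-2\,{\rm Im}\langle(X-L)\Psi|A\Psi\rangle\le2\sqrt{\mathcal E}\,\|A\Psi\|\le\mathcal E+\langle A^2\rangle. \tag{B.1}$$
Second, if $A$ acts on modes $1,\dots,j-1$ and $g_j$ acts on mode $j$, orthogonality of the $\Pi_n$ gives
$$\langle A\,g_j\rangle=\sum_n\langle\alpha_n|g_j|\alpha_n\rangle\,\langle\Psi_{j-1}|A\,\Pi_n|\Psi_{j-1}\rangle. \tag{B.2}$$
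For positive operators $g_j$, induction then gives
$$\Big\langle\prod_jg_j\Big\rangle\le\prod_j\max_n\langle\alpha_n|g_j|\alpha_n\rangle. \tag{B.3}$$

Now separate the collective mode,
$$B=\frac1{\sqrt M}\sum_jb_j=\sqrt v\,P+iS,\qquad P=\frac iM\sum_j\partial_{\theta_j},\qquad S=\frac X{2\sqrt v}.$$
Let $J=\sum_jb_j^\dagger b_j-B^\dagger B$ count the quanta in the remaining modes. It commutes with $X$ and $P$, and $i[X,P]=1$. Thus $P$ and $J$ have a joint probability distribution, and (B.1) gives
$$\mathcal E\ge\langle\partial_Pf-f^2\rangle \tag{B.4}$$
for real $f(P,J)$ that are bounded and Lipschitz in $P$, or polynomial.

### B.2. Tail bounds

Define $Q_c=J+v(P-c)^2$. The next lemma shows that $P$ and $J/v$ approximately obey the constraints (5) on a mean and a variance, whatever the protocol.

**Lemma.** For $0<\delta\le1$ and every half-integer $c$,
$$\Pr\big[Q_c\le v(\tfrac14-\delta)\big]\le e^{-2v\delta^2},\qquad \Pr\big[Q_{N/2}\ge v(\tfrac{N^2}4+\delta)\big]\le2e^{-v\delta^2/(2N^2)}.$$

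*Proof.* For real $c$ and $z$ put $\zeta=\sqrt u\,c+iz/\sqrt M$ and $Y=\sqrt v\,(P-c)$. Then
$$\mathcal N_{c,z}:=\sum_j(b_j-\zeta)^\dagger(b_j-\zeta)=J+Y^2+(S-z)^2-\tfrac12. \tag{B.5}$$
In the state $\alpha_n$, each summand has a Poisson distribution with mean $u(n-c)^2+z^2/M$.

For $\lambda>0$ let $t=\tanh(\lambda/2)$. Since $[Y,S]=i/2$, Mehler's formula reads
$$e^{-\lambda[Y^2+(S-z)^2]}=e^{-tY^2}\,e^{-\sinh\lambda\,(S-z)^2}\,e^{-tY^2}. \tag{B.6}$$

Let $c$ be a half-integer, so that $(n-c)^2\ge1/4$ for all $n$. By (B.3),
$$\langle e^{-\lambda\mathcal N_{c,z}}\rangle\le\exp\big[-(1-e^{-\lambda})(v/4+z^2)\big].$$
Integrate over $z$, using (B.5) and (B.6) on the left. This gives
$$\langle e^{-\lambda J-2tY^2}\rangle\le\sqrt{\frac{1+e^{-\lambda}}2}\;e^{-(1-e^{-\lambda})v/4}.$$
As $2t\le\lambda$, we obtain $\langle e^{-\lambda Q_c}\rangle\le e^{-(\lambda-\lambda^2/2)v/4}$. Markov's inequality with $\lambda=4\delta$ proves the first claim.

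Next take $c=N/2$ and $z=0$. Equation (B.6) implies $e^{-\lambda(Y^2+S^2)}\le e^{-2tY^2}$. Inversion reverses the operator order, so $e^{2tY^2}\le e^{\lambda(Y^2+S^2)}$. Using $2t\le\lambda$, $(n-c)^2\le N^2/4$ and (B.3), we find
$$\langle e^{2tQ_{N/2}}\rangle\le e^{\lambda/2}\langle e^{\lambda\mathcal N_{N/2,0}}\rangle\le e^{\lambda/2}\exp\big[(e^\lambda-1)vN^2/4\big].$$
For $\lambda\le1$ we have $e^\lambda-1\le\lambda+\lambda^2$ and $2t\ge\lambda-\lambda^2/12$. Markov's inequality therefore bounds the second probability by $2\exp[v(-\lambda\delta+\lambda^2N^2/2)]$. Take $\lambda=\delta/N^2$. ∎

### B.3. Two or more atoms

Set $\delta=2N\sqrt{(\ln v)/v}$. We may assume that $v$ is large, by adjusting $C_N$. Call $(P,J)$ *typical* if
$$Q_{N/2}\le v\big(\tfrac{N^2}4+\delta\big)\qquad\text{and}\qquad Q_c\ge v\big(\tfrac14-\delta\big)\ \text{ for } c=-\tfrac12,\tfrac12,\dots,N+\tfrac12 .$$
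By the lemma, this fails with probability at most $(N+4)/v^2$.

Put $\ell=\sqrt{N^2-1+12\delta}$ and $\kappa=\pi/(\ell+2\delta)$, so that $\kappa<\pi/\sqrt3$. We choose $f$ separately for each value of $J$.

*Case $J\ge v(\frac14-2\delta)$.* Typical points have $|P-N/2|\le\ell/2$. On this interval take $f=\kappa\tan[\kappa(P-N/2)]$, and continue it by constants outside. Then $|f|\le\kappa\cot(\kappa\delta)\le1/\delta$.

*Case $J<v(\frac14-2\delta)$.* Typical points have $P\in[-\delta,N+\delta]$, and $P$ is farther than $\sqrt\delta$ from every half-integer. Take $f=\kappa\tan[\kappa(P-n)]$ for $|P-n|\le\frac12-\sqrt\delta$ and $n\in\mathbb Z$, and interpolate linearly across the gaps. Since $\kappa<\pi/\sqrt3$, we have $f=O(1)$ and $\partial_Pf=O(\delta^{-1/2})$.

In both cases $\partial_Pf-f^2=\kappa^2$ at typical points, and $\partial_Pf-f^2\ge-O(\delta^{-2})$ everywhere. By (B.4),
$$\mathcal E\ge\kappa^2-O(\delta^{-2}v^{-2})=\frac{\pi^2}{N^2-1}-O(\delta).$$
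The constants depend only on $N$, and in particular not on $T$. This proves (2).

### B.4. One atom

Write $y=P-\frac12$ and $Z=J+vy^2-v/4$.

*Adaptive protocols.* Both values of $n$ have $(n-\frac12)^2=\frac14$. By (B.2), $\mathcal N_{1/2,0}$ is therefore exactly Poisson with mean $v/4$. The variable $S$ is Gaussian with variance $1/4$, so $\langle(S^2-\frac12)^2\rangle=3/16$. Equation (B.5) now gives
$$\|Z\Psi\|\le(\sqrt v+1)/2 .$$

For fixed $J$, the set of $P$ with $|Z|\le z$ has length at most $2\sqrt{2z/v}$. Let $f$ be a primitive of its indicator function, centred so that $|f|\le\sqrt{2z/v}$. The first inequality in (B.1) gives
$$\Pr[|Z|\le z]\le\sqrt{z/z_0},\qquad z_0=\frac v{8\mathcal E}.$$
Hence
$$\langle Z^2\rangle\ge\int_0^{z_0}2z\big(1-\sqrt{z/z_0}\big)\,dz=\frac{z_0^2}5 .$$
Combining the two estimates gives $\mathcal E\ge v/[4\sqrt5(\sqrt v+1)]$, and $4\sqrt5<9$.

*The QAVAR.* When the probes are prepared in advance, the reduced state of the modes is a mixture of products $\alpha_{n_1}\otimes\dots\otimes\alpha_{n_M}$. An unused last cycle corresponds to $n_M=0$.

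Consider one such product and put $r=\frac1M\sum_jn_j-\frac12$. Then $y$ is Gaussian with mean $r$ and variance $1/(4v)$. The variable $J$ is independent of $y$ and is Poisson with mean $v(\frac14-r^2)$. It follows that
$$\langle Z\rangle=\frac14,\qquad \langle y^2Z\rangle=\frac{5r^2}4+\frac3{16v},\qquad \langle y^2Z^2\rangle=\frac{vr^2}4+\frac{35r^2+1}{16}+\frac{15}{64v}.$$
For $f=y(a+4Z)$ we obtain
$$\langle\partial_Pf-f^2\rangle=a+2+r^2\,(4v-a^2-10a-35)-\frac{a^2+6a+15}{4v}.$$
Choose $a=2\sqrt v-5$. The coefficient of $r^2\le\frac14$ becomes $-10$, and the last fraction is below $1$ for $v\ge16$. The expression thus exceeds $2\sqrt v-7$ for every component of the mixture. With (B.4) and Appendix A, this proves (3).

## Appendix C. Explicit calculation for a fixed cycle time

Let $W(p)=\prod_{m=0}^N(p-m)$, so that $W'(n)=(-1)^{N-n}n!\,(N-n)!$. We will use
$$\sum_n\frac1{W'(n)}=0,\qquad \sum_n\frac1{W'(n)^2}=\frac{(2N)!}{(N!)^4}. \tag{C.1}$$

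### C.1. Lower bounds

We keep the setting of Appendix B.1. Let $G(p,p')$ be a real symmetric polynomial such that $q(p)=G(p,p)$ vanishes at $p=0,\dots,N$. Let $g$ be the normally ordered operator $G(b^\dagger/\sqrt u,\,b/\sqrt u)$.

Then $\langle\alpha_p|g|\alpha_p\rangle=q(p)$, and differentiation gives $\langle\alpha_n|i[\theta,g]|\alpha_n\rangle=q'(n)$. The vectors $(b^\dagger-\sqrt u\,n)^l\alpha_n$ are orthogonal with squared norm $l!$. Taylor expansion in the first argument of $G$ therefore gives
$$\|g\alpha_n\|^2=\sum_l\frac{[\partial_p^lG(n,n)]^2}{l!\,u^l}.$$

Apply (B.1) with $A=\sum_jg_j$. The cross terms in $\langle A^2\rangle$ vanish by (B.2), since $q(n)=0$. Hence
$$\mathcal E\ge M\min_n\big[q'(n)-\|g\alpha_n\|^2\big]. \tag{C.2}$$

*Proof of (6).* Take $G=W(p)\rho(p')+\rho(p)W(p')$, where $\rho$ is a polynomial. The bracket in (C.2) equals
$$2W'(n)\rho(n)-\rho(n)^2D_n,\qquad D_n=\sum_l\frac{W^{(l)}(n)^2}{l!\,u^l}.$$
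Choose $\rho$ by interpolation so that $\rho(n)=W'(n)/D_n$. The bracket becomes $W'(n)^2/D_n$. Since $W^{(l+1)}(n)=(l+1)!\,W'(n)\,e_l(n)$, equation (1) gives (6).

*Lower bound in (7).* Put $\gamma_N=(N+1)(N!)^4/(2N)!$. Let $r$ be the polynomial of degree at most $N$ with
$$r(n)=\frac{\gamma_N}{W'(n)}-W'(n).$$
Its coefficient of $p^N$ is $\sum_nr(n)/W'(n)$, which vanishes by (C.1). Thus $Wr$ has degree at most $2N$. It can therefore be written as $G_1(p,p)$, with $G_1$ symmetric and of degree at most $N$ in each variable. Take
$$G=\epsilon\big[W(p)W'(p')+W'(p)W(p')+G_1(p,p')\big],\qquad \epsilon=\frac{u^{N+1}}{(N+1)!}.$$
Then $q'(n)=\epsilon\,[W'(n)^2+\gamma_N]$. In $\|g\alpha_n\|^2$, the term $l=N+1$ equals $\epsilon W'(n)^2$ and all other terms are $O(\epsilon u)$. So (C.2) gives, for every $M$,
$$\frac{\mathcal E}M\ge\epsilon\gamma_N\,[1-O(u)]=\frac{(N!)^3}{(2N)!}\,u^{N+1}\,[1-O(u)].$$

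### C.2. Upper bound in (7)

We use (A.1) with a code that cancels the first $N$ orders in $\theta$. Cancellation by finite differences also underlies binomial codes [23] and codes for a common fluctuator [24].

In this subsection $u$ denotes the full variance $\langle\theta_j^2\rangle=\beta T+O(T^2)$, which changes (7) only within its error term. Put $x_n=n-N/2$. At $p=N/2$ we choose
$$\chi_n=\frac{C\,e^{ux_n^2/2}}{W'(n)},\qquad \partial_p\chi_n=\chi_n\Big(\sum_{m\ne n}\frac1{n-m}-ux_n\Big),$$
where $C$ normalizes $\chi$. The bracket is odd under $n\to N-n$ while $\chi_n^2$ is even. Hence $\partial_p\chi$ is orthogonal to $\chi$, and these data extend to a smooth family of unit vectors. Take $O_p=e^{(p-N/2)\Gamma}$, where $\Gamma_{nm}=1/(n-m)$ for $n\ne m$ and $\Gamma_{nn}=0$.

Define
$$h(x)=e^{-i\theta x+ux^2/2}=\sum_l\frac{(-i\sqrt u\,x)^l}{l!}\,{\rm He}_l(\theta/\sqrt u),$$
where ${\rm He}_l$ are the Hermite polynomials. Let $\tilde h$ be the polynomial of degree at most $N$ that interpolates $h$ at $x_0,\dots,x_N$. The derivative of the $m$th Lagrange basis polynomial at $x_n$ is $W'(n)/[W'(m)(n-m)]$ for $m\ne n$, and $\sum_{m'\ne n}1/(n-m')$ for $m=n$. Direct substitution at $p=N/2$ gives
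$$(\partial_p\eta_p)_n=-\frac C{W'(n)}\big[h'(x_n)-\tilde h'(x_n)\big]=-C\,h[x_0,\dots,x_N,x_n],$$
where the last expression is a divided difference.

This divided difference annihilates $x^l$ for $l\le N$ and maps $x^{N+1}$ to $1$. Every component therefore has the same leading term,
$$-C\,\frac{(-i\sqrt u)^{N+1}}{(N+1)!}\,{\rm He}_{N+1}(\theta/\sqrt u).$$
The remainder is orthogonal to this term and is of order $u^{(N+2)/2}$ in $L^4$ of the Gaussian measure. By (C.1),
$$\big\langle\|\partial_p\eta_p\|^2\big\rangle=\frac{C^2u^{N+1}}{N!}\,[1+O(u)]=\frac{(N!)^3}{(2N)!}\,u^{N+1}\,[1+O(u)].$$

The components of $\eta_p$ are $C/W'(n)+O(\sqrt u)$ in $L^4$. By the first identity in (C.1), the leading term cancels in $\mu$, so $\langle|\mu|^2\rangle=O(u^{N+2})$.

Let $\varrho_{ij}$ be the correlation coefficient of $\theta_i$ and $\theta_j$, and let $R_\xi$ be the autocorrelation of $\xi$. Since $\mu$ is odd, its Hermite expansion gives
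$$\big|\langle\mu(\theta_i)^*\mu(\theta_j)\rangle\big|\le|\varrho_{ij}|\,\langle|\mu|^2\rangle,\qquad\text{while}\qquad \sum_j|\varrho_{ij}|\le1+\frac1\beta\int|R_\xi(t)|\,dt .$$
The last term in (A.1) is therefore $O(Mu^{N+2})$.

The single-cycle averages $\langle\|\partial_p\eta_p\|^2\rangle$ and $\langle|\mu|^2\rangle$ are continuous in $p$. Fix $\psi$ in a small neighbourhood of $N/2$, divide (A.1) by $M$, and let $M\to\infty$. The term $\int\psi'^2$ and the unobserved last cycle drop out. Shrinking the neighbourhood gives
$$\limsup_{M\to\infty}\frac{\mathcal E_Q}{M}\le\frac{(N!)^3}{(2N)!}\,(\beta T)^{N+1}\,[1+O(T)].$$
Since $\omega_0^2\tau\sigma^2=\mathcal E/(MT)$, this completes the proof of Theorem 2.
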